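# Learning to Optimize Yield with an Unknown Ad Exchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** A publisher with guaranteed display contracts can offer each impression to an Ad Exchange before assigning it to an advertiser. Balseiro, Feldman, Mirrokni and Muthukrishnan (2011) gave an asymptotically optimal policy for known distributions and asked what can be done when the distributions must be learned. We answer this question under their assumption that revenue is concave in the probability of a sale. The exchange is a black box: it may run any auction among any bidders, and it reports only whether the impression sold and what was paid.

With $N$ impressions and $A$ contracts, we give a polynomial-time policy that delivers every contract exactly and loses $\tilde O(N^{3/5}+\sqrt{AN})$ against the optimal online policy that knows all distributions. Both terms are necessary. When the exchange reacts to user information, we reduce the problem to online regression, for any class of models, with logarithmic overhead. This gives square-root regret for finite and parametric classes and tight rates for nonparametric ones. No smoothness in the price is assumed.

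## 1. Introduction

A publisher that sells display advertising through both guaranteed contracts and an Ad Exchange (AdX) makes two decisions for each visitor. She first chooses a reserve price for the exchange. If the impression does not sell, she then chooses a contract to receive it. Balseiro et al. (2011) showed how to coordinate these decisions. Each contract has a bid price, the bid prices give each impression an opportunity cost, and the reserve is the best one for that cost. Their policy loses $O(\sqrt N)$ over $N$ impressions, but it needs the distributions of both placement qualities and bids. Their paper closes by asking how to allocate and price jointly when these are unknown.

Taken separately, each task can be learned with regret of order $\sqrt N$, in the case of pricing for a single regular buyer. Together they are harder. The opportunity cost changes with every impression, so the publisher needs a good reserve for every cost. Moreover, concavity describes revenue as a function of the probability of a sale, which she does not control directly. It says nothing about which reserve produces which probability.

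We obtain three results.

1. **Any model class.** Joint allocation and pricing reduces to forecasting the response of the exchange (Theorem 1). If an online regression algorithm has total squared error $\mathcal E$, the regret is $O(\sqrt{N\mathcal E\ln N}+\sqrt{AN})$. The response may depend on the user in an arbitrary way.
2. **No model.** Suppose only that the exchange has a concave revenue curve on each of $k$ user segments. A polynomial-time policy has regret $\tilde O(k^{2/5}N^{3/5}+\sqrt{AN})$ (Theorem 2). The standard entropy bound for regression gives only $N^{2/3}$ on this class.
3. **Optimality.** Both terms are unavoidable against the optimal online policy (Theorem 3).

Here $\tilde O$ hides logarithms of $N$ and of the number of available reserves.

The analysis rests on two ideas. First, whatever the forecast is, one can list logarithmically many reserves such that any substantial missed profit shows up as a forecast error at one of them. Second, the forecast need not distinguish between reserves whose losses are within a factor of two at every cost. At accuracy $\delta$, the reserves of any concave exchange form only about $\delta^{-1/2}$ such groups.

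### 1.1. Related Work and Contributions

**Display Advertising and Online Allocation.** Our model and deterministic bound come from Balseiro et al. (2011). Learning bid prices without an exchange goes back to Devanur and Hayes (2009). We update them by the dual descent of Agrawal and Devanur (2015) and Balseiro, Lu and Mirrokni (2023), adding a buffer for exact delivery. General methods for bandits with resource constraints (Badanidiyuru et al. 2018, Slivkins et al. 2023) treat reserves as separate arms. After discretizing prices, they give $N^{2/3}$ at best.

**Dynamic Pricing.** For one buyer and a fixed cost, the optimal regret is of order $N^{2/3}$ in general (Kleinberg and Leighton 2003) and $\tilde O(\sqrt N)$ under regularity (Singla and Wang 2023). Cesa-Bianchi et al. (2015) obtain $\tilde O(\sqrt N)$ for second-price auctions with several i.i.d. bidders and no opportunity cost.

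With one buyer, a varying cost acts like a shift in the valuation, so the closest work is on contextual pricing. There the rate is $N^{2/3}$ without shape restrictions (Tullii et al. 2024, Xu and Wang 2026). Wang and Chen (2025) obtain $N^{3/5}$ for twice-smooth demand with a strongly unimodal revenue. Fan et al. (2026), Gong et al. (2026) and Han et al. (2026) treat higher smoothness, multimodal revenue and nonparametric contexts. These improvements over $N^{2/3}$ concern posted prices and require smoothness in the price. The exponent $3/5$ also appears for regular distributions in bilateral trade (Brüstle et al. 2026).

We allow any auction format and any model class, assume no smoothness in the price, and enforce the contracts. Our first lower bound is a standard bump construction, of the kind used for smooth demand, embedded in the contract problem.

**Online Learning.** We borrow several tools:

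- inverse gap weighting (Abe and Long 1999, Foster and Rakhlin 2020);
- exploration at geometric distances, from one-dimensional convex bandits (Bubeck et al. 2015);
- optimization over the induced response rather than the price (Roth et al. 2016);
- defensive forecasting (Vovk et al. 2005), which we use with set-valued hypotheses, as do Appel and Kosoy (2025);
- a switching prior (Herbster and Warmuth 1998).

Our main technical contributions are the sketches of §3.4 and Propositions 4 and 7, which let these tools work for an unknown exchange.

## 2. Model

There are $N\ge2$ impressions and $A$ advertisers, with $1\le A\le N$. Advertiser $a$ must receive exactly $C_a\ge0$ impressions, where $\sum_a C_a\le N$. We add a destination $0$ for impressions that are sold or discarded, and set $C_0=N-\sum_{a\ge1}C_a$ and $\mathcal A_0=\{0,\dots,A\}$.

Before deciding on impression $n$, the publisher sees a user profile $U_n$. Profiles are i.i.d. from an unknown law on an arbitrary space. The profile determines the placement qualities $Q_{n,a}\in[-1,1]$, with $Q_{n,0}=0$. Qualities may have atoms and may be correlated with each other and with the bids.

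### 2.1. Objective

The yield is the revenue from AdX plus the total quality assigned to the advertisers. A trade-off weight between the two can be absorbed by rescaling. Let $J_N^*$ be the largest expected yield of an online policy that knows all distributions. A policy with expected yield $J_N$ has *regret* $J_N^*-J_N$. Every policy must deliver the contracts exactly on every sample path.

### 2.2. AdX Model

The publisher picks a reserve from a menu indexed by $j=1,\dots,M$, from highest to lowest, with $M\ge2$. The choice $j=0$ bypasses the exchange. AdX returns a sale indicator $Y\in\{0,1\}$ and a payment $Z\in[0,Y]$, and nothing else. Given the past, the law of $(Y,Z)$ depends only on the profile $u$ and the choice $j$. Write

$$S_j(u)=\mathbb E[Y\mid u,j],\qquad R_j(u)=\mathbb E[Z\mid u,j],\qquad S_0=R_0=0 .$$

An unsold impression may be assigned to any advertiser or discarded.

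A sequence $(S_j,R_j)_{j=0}^M$ that starts at $(0,0)$ and has $0\le R_j\le S_j\le1$ is a *regular chain* if $S_j$ is non-decreasing and the slopes of its nonzero increments $(S_j-S_{j-1},R_j-R_{j-1})$ are non-increasing. A vertical increment must point downward and has slope $-\infty$.

**Assumption 1.** For every $u$, the chain $(S_j(u),R_j(u))_j$ is regular.

This is the concavity assumption of Balseiro et al. (2011), restricted to the menu. Vertical increments account for reserves below the support of the bids. The assumption covers one regular bidder and, by §7.2 of that paper, second-price auctions among i.i.d. bidders with increasing failure rate.

Assumption 1 places no restriction on $S_j$ beyond monotonicity. For example, a second-price auction between two bidders who always bid the same amount is regular for every bid distribution. Thus for large $M$ the class of regular exchanges has metric entropy at least of order $1/\delta$.

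For second-price auctions, the finite menu costs almost nothing.

**Proposition 1.** *Consider a second-price auction with any number of bidders and any joint law of bids in $[0,1]$. For every cost $c\ge0$, the maximum of $\mathbb E[Z-cY]$ over the menu $\{1,1-1/N,\dots,0\}$ and the bypass is within $1/N$ of its supremum over all reserves.*

Proofs not given in the text are in the appendix.

## 3. Problem Formulation

### 3.1. Deterministic Bound

For bid prices $v\in\mathbb R^{\mathcal A_0}$, define

$$H(v)=\mathbb E\max_{0\le j\le M}\Big\{R_j(U)-S_j(U)v_0+(1-S_j(U))\max_{a\in\mathcal A_0}(Q_a-v_a)\Big\},\qquad J_N^D=\inf_v\,\{NH(v)+C\cdot v\}.$$

Charge each impression the bid price of its destination. Every feasible policy pays $C\cdot v$ in total and earns at most $H(v)$ per impression in expectation, net of the charge. Hence $J_N^*\le J_N^D$.

Our upper bounds hold against $J_N^D$. By Proposition 1, for second-price auctions they also hold, up to an additive $1$, against the optimal policy with unrestricted reserves.

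### 3.2. Reduction to Pricing

A *pricing rule* receives a profile $u$ and a cost $c\in[0,1]$, chooses $j$, and observes $(Y,Z)$. Its loss on this call is

$$\operatorname{loss}(j)=\max_{0\le i\le M}\{R_i(u)-cS_i(u)\}-\{R_j(u)-cS_j(u)\}.$$

Its *pricing regret* is the expected total loss over at most $N$ calls. The profiles and costs may depend on the past in any way.

> **Policy 1. Bid prices with a buffer.**
>
> Let $b=\max\{3,\lceil\sqrt{N/A}\rceil\}$ and $\xi=3/b$. For $a\in\mathcal A_0$, let $C'_a=(C_a-b)^+$. Let $N'=\sum_aC'_a$ and, if $N'>0$, let $\rho'=C'/N'$. Set $v_{1,a}=0$ if $C'_a>0$, and $v_{1,a}=3$ otherwise.
>
> For $n=1,\dots,N'$:
> 1. Let $a_n^*\in\arg\max_{a\in\mathcal A_0}(Q_{n,a}-v_{n,a})$ and $c_n=Q_{n,a_n^*}-v_{n,a_n^*}+v_{n,0}\ge0$.
> 2. If $c_n\le1$, call the pricing rule with $(U_n,c_n)$. Otherwise bypass AdX.
> 3. If the impression is unsold, send it to $a_n^*$. Let $a_n$ be its destination, with $a_n=0$ after a sale.
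> 4. Set $v_{n+1}=v_n+\xi(\mathbf 1_{a_n}-\rho')$.
>
> Use the last $N-N'$ impressions to fill the remaining capacities, without AdX.

**Proposition 2.** *Policy 1 delivers every contract exactly. If its pricing rule has pricing regret $\mathcal R$, then $J_N^D-J_N\le\mathcal R+35\sqrt{AN}$.*

### 3.3. A Change of Coordinates

A revenue curve can be arbitrarily steep. We remove this difficulty by recording the response as

$$O=(2Y-Z,\;Z)\in\mathcal B=[0,2]\times[0,1].$$

Its mean is $\mu_j=(T_j,R_j)$, where $T_j=2S_j-R_j$. Profit is linear in these coordinates:

$$R_j-cS_j=\pi_c(\mu_j),\qquad \pi_c(t,r)=(1-c/2)\,r-(c/2)\,t .$$

For $c\in[0,1]$, the function $\pi_c$ is $1$-Lipschitz in the Euclidean norm.

**Proposition 3.** *For a regular chain, $0=T_0\le\dots\le T_M\le2$. The points $\mu_j$ lie on the graph of a concave, $1$-Lipschitz function $g$ on $[0,T_M]$ that is affine on each $[T_j,T_{j+1}]$.*

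Define the *loss curve* of the chain by

$$\ell_c(t)=\max_j\pi_c(\mu_j)-\pi_c(t,g(t)),$$

and extend it with slope $1$ for $t>T_M$. It is convex, non-negative and $1$-Lipschitz on $[0,\infty)$, and it vanishes at some point of $[0,T_M]$.

### 3.4. Sketches

Fix $\delta\in(0,1]$. A closed interval $I\subseteq[0,T_M]$ is *fine* for a regular chain if

$$\ell_c(t')\le2\ell_c(t)+\delta\qquad\text{for all }t,t'\in I\text{ and }c\in[0,1]. \tag{1}$$

Its *arc* is $\{(t,g(t)):t\in I\}$. A single point is always fine, but a fine interval can be much longer than $\delta$.

A *sketch* $f$ assigns a nonempty compact convex set $f(u,j)\subseteq\mathcal B$ to each profile $u$ and reserve $j\ge1$. The sketch *fits* the exchange if for every $u$ there is a regular chain $\mu^\circ_j=(T_j,R_j)$, called the *reference chain*, such that for each $j\ge1$:

- **(F1)** $\|\mu_j(u)-\mu_j^\circ\|\le\delta$ and $\mu_j(u)\in f(u,j)$;
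- **(F2)** there is an interval $I_j\ni T_j$, fine for $\mu^\circ$, such that every point of $f(u,j)$ is within distance $\delta$ of the arc of $I_j$.

Usually the reference chain is the true one. Allowing it to differ also covers exchanges that are only approximately regular. Under Assumption 1, any sets of diameter at most $\delta$ that contain the true means form a fitting sketch: take $I_j=\{T_j\}$.

### 3.5. Our Pricing Policy

The policy takes as input $\delta$, a finite family $\mathcal F$ of sketches, and a prior $w_0$ on $\mathcal F$. Let $L=5+22\ln(2/\delta)$, and write $\Pi_D$ for Euclidean projection onto $D$.

> **Policy 2. Forecast and probe.** Start with $w=w_0$. On a call $(u,c)$:
>
> 1. *Forecast.* Set $z_0=(0,0)$. For each $j\ge1$, find $z_j\in\mathcal B$ with
> $$\Big\|\sum_f w(f)\big(\Pi_{f(u,j)}z_j-z_j\big)\Big\|\le 1/N. \tag{2}$$
> Let $\hat T_j$ be the first coordinate of $z_j$. Let $\hat\jmath$ maximize $\pi_c(z_j)$ over $0\le j\le M$, and put $\gamma_j=\pi_c(z_{\hat\jmath})-\pi_c(z_j)$.
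> 2. *Choose probes.* The *targets* are the non-negative numbers of the form $\hat T_{\hat\jmath}\pm\delta(6/5)^i$ with integer $0\le i\le\log_{6/5}(2/\delta)$. For each target $t$, let $j(t)$ be the largest index with $\hat T_j\le t$. The set $\mathcal J$ consists of $\hat\jmath$, every $j(t)$, and every $j(t)+1$ that is at most $M$.
> 3. *Draw.* Choose each $j\in\mathcal J\setminus\{\hat\jmath\}$ with probability $q_j=\delta/(L\delta+\gamma_j)$, and choose $\hat\jmath$ with the remaining probability.
> 4. *Update.* If the chosen $j$ is not $0$, observe $O$, multiply each $w(f)$ by
> $$1+\tfrac1{10}\big\langle O-z_j,\;\Pi_{f(u,j)}z_j-z_j\big\rangle,$$
> and renormalize.

We have $|\mathcal J|\le L$, so $q_{\hat\jmath}\ge1/L$. Since $\mathcal B$ has squared diameter $5$, the factors in step 4 lie in $[1/2,3/2]$.

Condition (2) is easy to meet. The function $z\mapsto\frac12\sum_fw(f)\operatorname{dist}(z,f(u,j))^2$ has a $1$-Lipschitz gradient and is at most $5/2$ on $\mathcal B$. Gradient descent with unit step is the iteration $z\leftarrow\sum_fw(f)\Pi_{f(u,j)}z$, which stays in $\mathcal B$. Each step lowers the function by at least half the squared norm of the gradient, so (2) holds within $5N^2$ steps.

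## 4. Regret Analysis

We first show that missed profit is visible at some probe. We then bound the loss of one call by the squared forecast error, and finally bound the total squared error.

Fix a fitting sketch $f$ and a call $(u,c)$. In the next two propositions, $z_1,\dots,z_M$ may be arbitrary points of $\mathcal B$. The symbols $T_j$, $g$ and $\ell=\ell_c$ refer to the reference chain. Define

$$e_j=\operatorname{dist}(z_j,f(u,j)),\qquad \varepsilon_j=e_j+\delta,\qquad D_j=\max_i\pi_c(\mu_i^\circ)-\pi_c(z_j),$$

with $e_0=0$ and $I_0=\{0\}$. Put $\Delta=D_{\hat\jmath}$, so that $D_j=\Delta+\gamma_j$. By (F2), there is a point $t_j\in I_j$ with $\|z_j-(t_j,g(t_j))\|\le\varepsilon_j$. Consequently,

$$|\hat T_j-t_j|\le\varepsilon_j,\qquad |\ell(t_j)-D_j|\le\varepsilon_j. \tag{3}$$

**Proposition 4.** *Some $i\in\mathcal J$ satisfies $D_i\le4\varepsilon_i$.*

*Proof.* If $\Delta\le4\varepsilon_{\hat\jmath}$, take $i=\hat\jmath$. Suppose from now on that $\Delta>4\varepsilon_{\hat\jmath}\ge4\delta$.

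*Step 1: some target is nearly optimal.* By (3) and the Lipschitz property,

$$\Delta/2<\ell(\hat T_{\hat\jmath})<3\Delta/2 .$$

Let $t^*\in[0,T_M]$ be a zero of $\ell$. Then $\delta<\ell(\hat T_{\hat\jmath})\le|t^*-\hat T_{\hat\jmath}|\le2$. So some target $t$ lies between $\hat T_{\hat\jmath}$ and $t^*$ and satisfies $|t^*-t|\le|t^*-\hat T_{\hat\jmath}|/6$. Convexity gives

$$\ell(t)\le\ell(\hat T_{\hat\jmath})/6\le\Delta/4 .$$

*Step 2: some probe is nearly as good as that target.* Let $j=j(t)$. Then $\hat T_j\le t$, and either $j=M$ or $t<\hat T_{j+1}$. We claim that some $i\in\{j,j+1\}$ with $i\le M$ satisfies

$$\ell(t_i)\le2\ell(t)+\varepsilon_i. \tag{4}$$

If $t\le t_j$, then $\hat T_j\le t\le t_j$. Hence $|t-t_j|\le\varepsilon_j$, and (4) holds with $i=j$. Likewise, if $j<M$ and $t\ge t_{j+1}$, then (4) holds with $i=j+1$.

Otherwise $t>t_j$, and either $j=M$ or $t<t_{j+1}$. One of the following cases applies.

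- If $t\le T_j$, then $t$ lies between $t_j$ and $T_j$, so $t\in I_j$.
- If $j<M$ and $t\ge T_{j+1}$, then in the same way $t\in I_{j+1}$.
- If $j<M$ and $T_j<t<T_{j+1}$, then $\ell$ is affine on this interval. One of its endpoints has loss at most $\ell(t)$.
- If $j=M$ and $t>T_M$, then $\ell(T_M)\le\ell(t)$.

In each case, one of the intervals $I_i$ contains a point with loss at most $\ell(t)$. Since $t_i\in I_i$ and $\delta\le\varepsilon_i$, condition (1) gives (4).

*Step 3.* By (3), (4) and $\Delta\le D_i$,

$$D_i\le\ell(t_i)+\varepsilon_i\le\Delta/2+2\varepsilon_i\le D_i/2+2\varepsilon_i .$$

Hence $D_i\le4\varepsilon_i$. ∎

The probes need not include a near-optimal reserve. The proposition only requires that one of them have an error comparable to the missed profit plus its own predicted gap.

**Proposition 5.** *Under the distribution $q$ of step 3,*

$$\mathbb E_q\operatorname{loss}(j)\le(4L+74)\,\delta+\frac{74}{\delta}\,\mathbb E_q\,e_j^2 .$$

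*Proof.* Every $j\in\mathcal J$ has $q_j\ge\delta/(L\delta+\gamma_j)$, and $\mathbb E_q\gamma_j\le L\delta$. Suppose $\Delta\ge L\delta$. The index $i$ of Proposition 4 then has $D_i\ge L\delta+\gamma_i$, so

$$q_i\varepsilon_i^2\ge\frac{\delta}{D_i}\cdot\frac{D_i^2}{16}\ge\frac{\delta\Delta}{16}.$$

In all cases, therefore, $\Delta\le L\delta+16\,\mathbb E_q\varepsilon_j^2/\delta$.

Applying (F1), (1) and (3) in turn,

$$\operatorname{loss}(j)\le\ell(T_j)+2\delta\le2\ell(t_j)+3\delta\le2\Delta+2\gamma_j+5\varepsilon_j .$$

Since $\varepsilon_j\le\varepsilon_j^2/\delta$, we obtain $\mathbb E_q\operatorname{loss}(j)\le4L\delta+37\,\mathbb E_q\varepsilon_j^2/\delta$. Finally, $\varepsilon_j^2\le2e_j^2+2\delta^2$. ∎

**Proposition 6.** *Suppose $f\in\mathcal F$ fits the exchange. Let $e^{(n)}$ be the error $e_j$ at the reserve that Policy 2 chooses on call $n$. Then*

$$\mathbb E\sum_n\big(e^{(n)}\big)^2\le20\Big(1+\ln\frac1{w_0(f)}\Big).$$

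*Proof.* Consider the weights without renormalization. By (2), each update multiplies their sum by at most $1+1/N$. Their sum therefore never exceeds $\exp(1)$. Write $1+X_n$ for the factor applied to $f$ on call $n$, with $X_n=0$ on a bypass. Then

$$\sum_n\ln(1+X_n)\le1+\ln(1/w_0(f)).$$

Condition on everything up to and including the choice of $j\ge1$. Write $z=z_j$, $\bar z=\Pi_{f(u,j)}z$ and $\mu=\mu_j(u)$. Since $\mu$ lies in the convex set $f(u,j)$, we have $\langle\mu-\bar z,\bar z-z\rangle\ge0$. Thus

$$\mathbb E X_n=\tfrac1{10}\langle\mu-z,\bar z-z\rangle\ge e_j^2/10,\qquad X_n^2\le5e_j^2/100 .$$

As $|X_n|\le1/2$, we have $\ln(1+X_n)\ge X_n-X_n^2$. So $\mathbb E\ln(1+X_n)\ge e_j^2/20$. Summing over the calls proves the claim. ∎

**Theorem 1.** *Suppose some $f\in\mathcal F$ fits the exchange. Policy 1, with Policy 2 as its pricing rule, delivers all contracts exactly, and*

$$J_N^*-J_N\;\le\;J_N^D-J_N\;\le\;(4L+74)\,\delta N+\frac{1480}{\delta}\Big(1+\ln\frac1{w_0(f)}\Big)+35\sqrt{AN}.$$

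*The first two terms bound the pricing regret of Policy 2 for any adaptively chosen profiles and costs.*

*Proof.* Sum Proposition 5 over the calls, apply Proposition 6, and then apply Proposition 2. ∎

**Corollary 1.** *Let Assumption 1 hold.*

*(a) Replace steps 1 and 4 by any online regression algorithm with forecasts in $\mathcal B$. Suppose its errors at the chosen reserves satisfy $\mathbb E\sum_n\|z_{j_n}-\mu_{j_n}(U_n)\|^2\le\mathcal E$, where $\mathcal E\ge1$. For a suitable $\delta$, the regret is $O(\sqrt{N\mathcal E\ln N}+\sqrt{AN})$.*

*(b) Suppose the exchange belongs to a known class that has a cover of size $K$ and radius $\delta/2$ in the norm $\sup_{u,j}\|\mu_j(u)\|$. Then there is a policy with regret*

$$O\big(N\delta\ln(2/\delta)+(1+\ln K)/\delta+\sqrt{AN}\big).$$

*Proof.* For (a), apply Proposition 5 to the sketch $f(u,j)=\{\mu_j(u)\}$ with $\delta=\min\{1,\sqrt{\mathcal E/(N\ln N)}\}$, and use Proposition 2. When the minimum is $1$, use instead that regret is at most $2N$. For (b), take balls of radius $\delta/2$ around the members of the cover, intersected with $\mathcal B$, under the uniform prior. ∎

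For fixed $A$, a class of $K\ge2$ regular exchanges therefore has regret $O(\sqrt{N\ln N\ln K})$. A class that is Lipschitz in $d$ bounded parameters has regret $\tilde O(\sqrt{dN})$. Neither bound depends on the size of the menu.

## 5. Learning without a Data Model

For the class of all regular exchanges, Corollary 1(b) gives only $N^{2/3}$, because the sale probabilities are an arbitrary monotone sequence. Sketches do better because they need not locate a reserve within its fine interval.

**Proposition 7.** *For every regular chain, $[0,T_M]$ can be divided into $K=O(\delta^{-1/2}\ln(2/\delta))$ fine intervals, on each of which $g$ exceeds its chord by at most $\delta/16$.*

*Proof.* The function $t\mapsto t-g'(t+)$ is increasing and takes values in $[-1,3]$. Cut $[0,T_M]$ where it passes a multiple of $\sqrt\delta$. This gives at most $4/\sqrt\delta+2$ intervals.

Let $[\alpha,\alpha']$ be one of them. Let $\lambda$ be its length and $\kappa$ the drop in the slope of $g$ over its interior. Then $\lambda+\kappa\le\sqrt\delta$, so $g$ exceeds its chord there by at most $\lambda\kappa/4\le\delta/16$. By concavity, the same bound holds on every subinterval.

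Cut $[\alpha,\alpha']$ further at the points $\alpha+\lambda2^{-i}$ and $\alpha'-\lambda2^{-i}$, for $1\le i\le\lceil\log_2(2/\delta)\rceil$. The two end pieces have length at most $\delta$. They are fine because $\ell_c$ is non-negative and $1$-Lipschitz.

On any other piece, each of $t-\alpha$ and $\alpha'-t$ varies by a factor of at most $2$. Let $\bar\ell_c$ be the chord of $\ell_c$ on $[\alpha,\alpha']$. It is a non-negative combination of these two functions, and $\ell_c\le\bar\ell_c\le\ell_c+\delta/16$. For $t$ and $t'$ in the piece and every $c$,

$$\ell_c(t')\le\bar\ell_c(t')\le2\bar\ell_c(t)\le2\ell_c(t)+\delta/8 .\qquad∎$$

**Theorem 2.** *Suppose the profiles are divided into $k$ known segments. Suppose that each segment has an unknown regular chain $(S_j^\circ,R_j^\circ)$ such that*

$$|S_j(u)-S_j^\circ|+|R_j(u)-R_j^\circ|\le\epsilon$$

*for all $j$ and all $u$ in the segment, where $\epsilon\ge0$ is known. There is a policy that delivers all contracts exactly, runs in time polynomial in $N$, $M$ and $A$, and has regret*

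$$O\Big(k^{2/5}N^{3/5}\ln^{2/5}(MN)\,\ln N+\epsilon N\ln N+\sqrt{AN}\Big).$$

The case $k=1$, $\epsilon=0$ is the basic model of Balseiro et al. (2011), in which bids are independent of the user.

*Proof.* Let $\delta=\max\{8\epsilon,(k\ln(MN)/N)^{2/5}\}$. If $\delta>1$, the bound is trivial, so assume $\delta\le1$.

*The family.* A *cell* is the set of points of $\mathcal B$ within distance $\delta/2$ of a line segment whose endpoints lie on the grid in $\mathcal B$ of mesh $1/\lceil8/\delta\rceil$. There are $\nu=O(\delta^{-4})$ cells. A sketch specifies one sequence of $M$ cells for each user segment.

Under the prior, these sequences are independent Markov chains. The first cell is uniform. Each later cell repeats its predecessor with probability $1-1/M$, and is otherwise redrawn uniformly. A sequence with fewer than $K$ changes has prior probability at least $e^{-1}(M\nu)^{-K}$.

*A fitting sketch.* Fix a user segment and take its regular chain as the reference chain. Then $\|\mu_j(u)-\mu_j^\circ\|\le2\epsilon\le\delta/4$.

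Apply Proposition 7. For each piece, round the endpoints of its arc to the grid and form the corresponding cell. The arc and the rounded line segment are within Hausdorff distance $\delta/16+\delta/8=3\delta/16$.

Give reserve $j$ the cell of the first piece that contains $T_j$. The true mean is within $3\delta/16+\delta/4<\delta/2$ of the line segment, so (F1) holds. Every point of the cell is within $\delta/2+3\delta/16<\delta$ of the arc, so (F2) holds.

Since $T_j$ is monotone in $j$, the sequence of cells changes fewer than $K$ times. The resulting sketch $f$ therefore satisfies

$$1+\ln(1/w_0(f))=O\big(k\,\delta^{-1/2}\ln N\,\ln(MN)\big).$$

Our choice of $\delta$ gives $k\delta^{-3/2}\ln(MN)\le N\delta$. Theorem 1 now bounds the regret by $O(N\delta\ln N+\sqrt{AN})$, as claimed.

*Computation.* Each update factor depends on a sketch only through the cell at one reserve in one user segment. Within a user segment, the current weights are thus the Markov prior times a product of factors, one for each reserve. The forward–backward algorithm gives the marginal law of the cell at every reserve in $O(M\nu)$ operations. Condition (2) uses only these marginals.

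Projecting a point of $\mathcal B$ onto a cell is elementary: move toward the nearest point of the line segment until the distance is at most $\delta/2$. Only user segments that have been visited need to be stored. ∎

## 6. Lower Bounds

We now show that both terms in Theorem 2 are necessary. The benchmark is the optimal online policy, so we must also check that knowing the distributions removes the loss. We use the menu of Proposition 1.

**Theorem 3.** *There are absolute constants $c_0>0$ and $N_0$ such that the following hold for all $N\ge N_0$ and every policy.*

*(a) For each $k\le N$, some instance with one advertiser and $k$ segments causes regret at least $c_0k^{2/5}N^{3/5}$. In this instance, each segment has one bidder with a continuously differentiable density and increasing failure rate. The bound holds even if the policy knows the law of the profiles and may post any reserve.*

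*(b) For each $A\le c_0N$, some instance with $A$ advertisers and an exchange that never buys causes regret at least $c_0\sqrt{AN}$.*

Adding empty contracts does not change part (a). For $k\le N$ and $A\le c_0N$, the minimax regret in Theorem 2 with $\epsilon=0$ is therefore

$$\tilde\Theta\big(k^{2/5}N^{3/5}+\sqrt{AN}\big).$$

For one advertiser and one segment, this is $N^{3/5}$. The joint problem is thus polynomially harder than either allocation or regular pricing alone.

## 7. Extensions

### 7.1. AdX with Nonparametric User Information

Suppose the exchange depends on the profile through a feature vector $x\in[0,1]^d$ and satisfies Assumption 1. Suppose also that, for some $\beta\in(0,1]$,

$$|S_j(x)-S_j(x')|+|R_j(x)-R_j(x')|\le\|x-x'\|_\infty^\beta\qquad\text{for all }j,x,x'.$$

**Corollary 2.** *For fixed $d$, $\beta$ and $A$, and the menu of Proposition 1, the minimax regret on this class is $\tilde\Theta\big(N^{(2d+3\beta)/(2d+5\beta)}\big)$. It is attained in polynomial time.*

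### 7.2. Unknown Segments

Suppose the segmentation in Theorem 2 is known only to belong to a finite class $\mathcal G$. Put a uniform prior on $\mathcal G$, and increase $\delta$, if necessary, to $\sqrt{\ln|\mathcal G|/(N\ln N)}$. The same proof adds $O(\sqrt{N\ln N\ln|\mathcal G|})$ to the regret and multiplies the running time by $|\mathcal G|$.

### 7.3. Bidding in an Unknown Auction

The pricing rule also solves the buyer's problem. A buyer with value $V\in[0,1]$ picks a bid from an increasing menu, observes a win indicator $Y$, and pays $W\in[0,Y]$. Setting $Z=Y-W$ and $c=1-V$ gives $Z-cY=VY-W$. Assumption 1 then says that the expected payment is convex in the probability of winning.

This holds, for example, in a first-price auction whose highest competing bid has a continuous log-concave c.d.f. The pricing bound behind Theorem 2 gives regret $\tilde O(N^{3/5})$ for any sequence of values. Without a shape assumption, the optimal rate under this feedback is $N^{2/3}$ (Balseiro et al. 2019).

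## 8. Conclusion

The concavity assumption used to optimize yield with known distributions is also enough to learn the exchange, whatever auction it runs. Without a model of the exchange, the minimax regret is $\tilde\Theta(N^{3/5}+\sqrt{AN})$. With a model class, the problem reduces to regression.

The results have limits. Our upper and lower bounds differ by logarithmic factors. The first lower bound uses a single bidder, and exchanges whose payments reveal more may be easier to learn. For a general class, Policy 2 is efficient only if the weighted projections, or a regression algorithm, can be computed efficiently. Finally, we assume that qualities are observed and that bidders do not try to influence future reserves.

## Appendix. Proofs of Statements

**Proof of Proposition 1.** Let $B_1\ge B_2$ be the two highest bids, with $B_2=0$ for a single bidder. Let $S(p)=\Pr(B_1\ge p)$. The profit at reserve $p$ is

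$$(p-c)S(p)+\mathbb E(B_2-p)^+ .$$

If $c>1$, bypassing is optimal. Otherwise, raising a reserve from below $c$ to $c$ never lowers the profit, and reserves above $1$ amount to bypassing. So consider $p\in[c,1]$, and round it down to $p'$ on the menu.

The second term does not decrease. If $p'\ge c$, the first term falls by at most $p-p'$, because $S(p')\ge S(p)$. If $p'<c$, it falls by at most $(p-c)+(c-p')=p-p'$. In both cases the loss is at most $1/N$. ∎

**Proof of Proposition 2.** Since $A\le N$, we have $N-N'\le(A+1)b\le8\sqrt{AN}$. Also $\xi\le1$ and $\xi N\le3\sqrt{AN}$. If $N'=0$, the claim follows from $J_N^D\le N$ and $J_N\ge-N$. Assume $N'>0$.

*Feasibility.* Call $a$ *active* if $C'_a>0$. We claim that the destination $a_n$ always satisfies

$$v_{n,a_n}\le\min_av_{n,a}+2 .$$

For $a_n=a_n^*$, this follows from $|Q_{n,a}|\le1$. After a sale, it follows from $c_n\le1$.

As long as only active destinations have been used, the active coordinates of $v_n$ sum to zero. Hence $\min_av_{n,a}\le0$, and the next destination has bid price at most $2$. Inactive destinations keep the bid price $3$, so by induction they are never used. Active coordinates never exceed $2+\xi\le3$.

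In the first $N'$ periods, an active destination therefore receives

$$C'_a+v_{N'+1,a}/\xi\le C'_a+b=C_a$$

impressions. The remaining capacities add up to $N-N'$, so the last impressions fill them exactly.

*Yield.* Given the past and $U_n$, the choice $j$ has expected yield, net of the bid price of the destination, equal to

$$R_j-c_nS_j+c_n-v_{n,0}.$$

This is the expression maximized in $H(v_n)$. When $c_n>1$, bypassing maximizes it. The expected yield of the first $N'$ periods is thus

$$\mathbb E\sum_{n\le N'}\big[H(v_n)+\rho'\cdot v_n\big]+\mathbb E\sum_{n\le N'}v_n\cdot(\mathbf 1_{a_n}-\rho')-\mathcal R .$$

The second sum equals

$$\frac{\|v_{N'+1}\|^2-\|v_1\|^2}{2\xi}-\frac\xi2\sum_n\|\mathbf 1_{a_n}-\rho'\|^2 .$$

The active coordinates start at zero and the others never move, so this is at least $-\xi N$.

For the first sum, we show that every $v$ satisfies

$$N'H(v)+C'\cdot v\ge J_N^D-3(N-N').$$

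The left side is unchanged when a constant is added to all coordinates, so assume $\min_av_a=0$. Let $\tilde v_a=\min\{v_a,2\}$.

We have $H(\tilde v)=H(v)$. Indeed, $\max_a(Q_a-v_a)\ge-1$, while a truncated coordinate contributes at most $-1$ both before and after truncation. If $v_0$ is truncated, bypassing is optimal in both cases.

Moreover, $H(\tilde v)\le1$ and $0\le\tilde v\le v$. Therefore

$$J_N^D\le NH(\tilde v)+C\cdot\tilde v\le N'H(v)+C'\cdot v+3(N-N').$$

The last $N-N'$ periods yield at least $-(N-N')$. Altogether,

$$J_N^D-J_N\le\mathcal R+4(N-N')+\xi N\le\mathcal R+35\sqrt{AN}.\qquad∎$$

**Proof of Proposition 3.** The first nonzero increment leaves the origin, so its slope is at most $1$. Hence all slopes are at most $1$.

An increment with finite slope $\sigma$ increases $T$ and has slope $\sigma/(2-\sigma)\in(-1,1]$ in the new coordinates. A vertical increment also increases $T$ and has new slope $-1$. The map $\sigma\mapsto\sigma/(2-\sigma)$ is increasing, so the new slopes are non-increasing. Take $g$ to be the piecewise-linear interpolant. ∎

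**Proof of Theorem 3(a).**

*The instances.* Fix a $C^2$ function $\phi$ supported in $[-1,1]$, with $\phi(0)=0$, $\phi'(0)=\phi_0>0$, and $|\phi|,|\phi'|,|\phi''|\le1/10$. Set

$$K=\lceil(N/k)^{1/5}\rceil,\qquad h=\frac1{16K},\qquad p_l=\frac58+(2l-1)h,\qquad c_l=2p_l-1\qquad(1\le l\le K).$$

For signs $\sigma_{il}\in\{\pm1\}$, the bidder in segment $i$ has survival function

$$S^i(p)=1-p+h^2\sum_l\sigma_{il}\,\phi\big((p-p_l)/h\big),\qquad p\in[0,1].$$

Its first derivative is within $1/160$ of $-1$, and its second derivative is at most $1/10$ in absolute value. So $S^i$ is log-concave and the failure rate is increasing. The derivative of revenue with respect to the sale probability is $p+S^i(p)/(S^i)'(p)$, which increases in $p$. Hence the exchange is regular.

The segment of each user is uniform. Independently, the quality $Q$ is $0$ with probability $3/4$, and equals each $c_l$ with probability $1/(4K)$. The contract is for $\lceil N/4\rceil$ impressions. Write $G^i_c(p)=(p-c)S^i(p)$. For $c\in[0,1]$, its second derivative on $[0,1]$ lies in $[-3,-1]$.

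*The benchmark.* Consider the static rule that posts the best real reserve for cost $Q$ and assigns every unsold impression with $Q>0$. These impressions have probability at most $1/4$. When $Q=0$, the best reserve is $1/2$, so unsold zero-quality impressions have probability $3/8$. For $N\ge8$, assigning a suitable fraction of the latter meets the contract in expectation.

The rule earns $V=\mathbb E[Q+\max_pG^i_Q(p)]$ per impression. Comparing it with the maximum that defines $H(v)$, and using Proposition 1, gives $J_N^D\ge NV-1$. Proposition 2, applied to a pricing rule that knows the exchange, then gives

$$J_N^*\ge NV-1-35\sqrt N .$$

Qualities are non-negative, so any policy that posts $p$ earns at most $Q+G_Q^i(p)$ in expectation. Its regret is therefore at least its total pricing loss at the costs $Q_n$, minus $1+35\sqrt N$.

*The pricing loss.* Give an impression the *label* $(i,l)$ if it is in segment $i$ and has quality $c_l$. We have

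$$(G^i_{c_l})'(p_l)=\sigma_{il}\,\phi_0h(1-p_l),\qquad 1-p_l\ge1/4 .$$

Say that the policy *errs* on such an impression if it posts $p\le p_l$ when $\sigma_{il}=1$, or posts $p>p_l$ or bypasses when $\sigma_{il}=-1$. By concavity, an error earns at most $G^i_{c_l}(p_l)$. By the bound on the second derivative, it therefore loses at least $(G^i_{c_l})'(p_l)^2/6\ge\phi_0^2h^2/96$.

Flipping $\sigma_{il}$ changes the law of the feedback only when segment $i$ is offered a reserve in $(p_l-h,p_l+h)$. There, the two sale probabilities lie in $[1/5,2/5]$ and differ by at most $h^2/5$. Each such offer contributes at most $h^4/4$ to the Kullback–Leibler divergence.

The $kK$ pairs of a segment and a window share at most $N$ offers. Averaged over $(i,l)$ and $\sigma$, the divergence between the laws of the whole history is thus at most

$$\frac{h^4N}{4kK}=\frac{4h^5N}{k}\le\frac4{16^5}.$$

By the inequalities of Pinsker and Jensen, the average total variation distance is at most $1/2$.

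The label of an impression is independent of the past. Given the label $(i,l)$, the error probabilities under two sign arrays that differ only at $(i,l)$ add up to at least one minus their total variation distance. Averaged over $\sigma$, a labelled impression therefore causes an error with probability at least $1/4$.

The average total pricing loss is at least $(N/16)\,\phi_0^2h^2/96$. Since $h\ge(k/N)^{1/5}/32$, this is of order $k^{2/5}N^{3/5}$. For large $N$, it exceeds twice $1+35\sqrt N$. ∎

**Proof of Theorem 3(b).** We use three quality levels, in the spirit of Arlotto and Gurvich (2019).

*The instances.* Let $\kappa=1000$, $\eta=1/(16384\kappa^2)$ and $m=\lfloor\eta N/A\rfloor$. Choose $c_0$ small enough that $m\ge4\kappa^2$. Every contract is for $m$ impressions. For signs $\sigma_a\in\{\pm1\}$, an impression is

- *high for $a$* with probability $(m+\sigma_a\kappa\sqrt m)/N$;
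- *medium for $a$* with probability $\kappa\sqrt m/(2N)$;
- *worthless* with the remaining probability, which is at least $1-2\eta$.

High and medium impressions have quality $1$ and $1/2$ for their own advertiser. All other qualities are $0$.

Let $V_a=m$ if $\sigma_a=1$, and $V_a=m-\frac34\kappa\sqrt m$ if $\sigma_a=-1$. Put $V=\sum_aV_a$.

*A learning policy.* Call the decision on a medium impression for $a$ *wrong* if it is assigned to $a$ when $\sigma_a=1$, or is not assigned to $a$ when $\sigma_a=-1$. In either case, the expected quality that $a$ receives is at most $V_a$ minus half the expected number of wrong decisions.

Flipping $\sigma_a$ changes the law of one impression by a divergence of at most

$$(2\kappa\sqrt m/N)^2\,(2N/m+2)\le16\kappa^2/N .$$

Over the first $\lfloor N/(32\kappa^2)\rfloor$ impressions, the total variation distance is therefore at most $1/2$. Averaged over $\sigma$, each medium impression in this period is decided wrongly with probability at least $1/4$. For large $N$, the period has length at least $N/(64\kappa^2)$. On average over $\sigma$, then,

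$$J_N\le V-\frac{A\sqrt m}{1024\,\kappa}.$$

*A policy that knows $\sigma$.* Consider the rule that gives $a$ its high impressions, and also its medium ones if $\sigma_a=-1$, until the contract is full. All other impressions are discarded.

The number $X_a$ of impressions eligible for $a$ is binomial. Its mean is $m+\kappa\sqrt m$ or $m-\kappa\sqrt m/2$, its variance is at most $2m$, and its fourth central moment is at most $14m^2$.

The expected quality for $a$ falls short of $V_a$ by at most $\mathbb E(m-X_a)^+$ if $\sigma_a=1$, and by at most $\mathbb E(X_a-m)^+$ if $\sigma_a=-1$. Since $(x-t)^+\le x^4/t^3$ for $t>0$, either amount is at most $112\sqrt m/\kappa^3$. For both signs, we also have $\mathbb E(m-X_a)^+\le\kappa\sqrt m$.

To deliver exactly, follow this rule until the first time $\tau$ at which the total undelivered amount equals $N-\tau$. Then fill the contracts arbitrarily. This loses at most $W$, the number of impressions after $\tau$ that are not worthless.

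By Wald's identity, $\mathbb EW\le2\eta\,\mathbb E(N-\tau)$. Also $N-\tau\le\sum_a(m-X_a)^++W$. Together these give $\mathbb EW\le4\eta A\kappa\sqrt m$. Hence

$$J_N^*\ge V-A\sqrt m\Big(\frac{112}{\kappa^3}+4\eta\kappa\Big)\ge V-\frac{A\sqrt m}{2048\,\kappa}.$$

Some $\sigma$ therefore has regret at least $A\sqrt m/(2048\kappa)$. Since $m\ge\eta N/(2A)$, this is of order $\sqrt{AN}$. ∎

**Proof of Corollary 2.** Let $m=\lfloor N^{2/(2d+5\beta)}\rfloor$, and divide $[0,1]^d$ into $k=m^d$ equal cubes with centers $x_i$. For the upper bound, apply Theorem 2 with the cubes as segments and $\epsilon=m^{-\beta}$.

For the lower bound, use the instances of Theorem 3(a), with the feature uniform on the centers. Extend them to all of $[0,1]^d$ by using the coefficients

$$\sigma_l(x)=\sum_i\sigma_{il}\,(1-2m\|x-x_i\|_\infty)^+ .$$

These lie in $[-1,1]$, so the exchange is regular at every $x$. They are also $2m$-Lipschitz, which gives

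$$|S_j(x)-S_j(x')|+|R_j(x)-R_j(x')|\le\tfrac25h^2\,(m\|x-x'\|_\infty)^\beta .$$

Since $h^2m^\beta\le m^{2d/5+\beta}N^{-2/5}\le1$, the instances belong to the class. Finally, $k^{2/5}N^{3/5}$ and $Nm^{-\beta}$ are both of order $N^{(2d+3\beta)/(2d+5\beta)}$. ∎
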